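\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title{Finiteness of slice discs with hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a word-hyperbolic group. Up to $s$-cobordism rel.\ boundary, a knot or link bounds only finitely many slice discs whose exterior is aspherical with fundamental group $G$. For knots, this covers all $G$-homotopy ribbon discs when $G$ is torsion-free and its first $L^2$-Betti number vanishes. More generally, a closed $3$-manifold bounds only finitely many aspherical $4$-manifolds with fundamental group $G$, up to $s$-cobordism rel.\ boundary. Both statements can fail for groups that contain $\Z^2$.
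\end{abstract}
\maketitle

\section{Introduction}

A \emph{slice disc} for a knot $K\subset S^3$ is a locally flat disc $D\subset D^4$ with boundary $K$. Its exterior $N_D$ is a compact $4$-manifold bounded by the zero-framed surgery $M_K$. This paper asks how many slice discs a given knot can have. Local knotting produces infinitely many, so one fixes the group $\pi_1(N_D)$.

\begin{definition}
A slice disc $D$ is \emph{$G$-homotopy ribbon} if $\pi_1(N_D)\cong G$ and $\pi_1(M_K)\to\pi_1(N_D)$ is onto. Two slice discs for $K$ are \emph{$s$-cobordant} if their exteriors are $s$-cobordant rel.\ $M_K$.
\end{definition}

For two groups the answer is known up to isotopy. Building on existence results of Freedman~\cite{FQ} and Friedl--Teichner~\cite{FT}, Conway and Powell~\cite{CP} proved that a knot has at most one $\Z$-homotopy ribbon disc and at most two $(\Z\ltimes\Z[\frac12])$-homotopy ribbon discs. Their argument has two halves. Surgery theory shows that such a disc is determined by the homomorphism $\pi_1(M_K)\to G$, up to automorphisms of $G$. The homomorphisms are then counted in the Alexander module.

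Conway~\cite{Co} extended the first half to aspherical discs for a large class of two-dimensional groups, with $s$-cobordism in place of isotopy. The second half does not extend in this way. In general the Alexander module does not determine the homomorphism, and there can be infinitely many discs with the same group~\cite{JZ,MZ}. For fibred knots, the work of Casson--Gordon~\cite{CG}, Casson--Long~\cite{CL} and Agol--Ren~\cite{AR} gives control through compressions of the monodromy. We know of no earlier count that applies to all knots and to a broad class of groups.

\subsection{Slice discs with hyperbolic group}
Our first result gives finiteness for every knot and every word-hyperbolic group. Slice discs for links, and their $s$-cobordisms, are defined as for knots.

\begin{theorem}\label{thm:discs}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item Up to $s$-cobordism, a knot or link has only finitely many slice discs whose exterior is aspherical with fundamental group $G$.
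\item If $b_1^{(2)}(G)=0$, then up to $s$-cobordism a knot has only finitely many $G$-homotopy ribbon discs.
\end{enumerate}
\end{theorem}

The first item does not assume that the discs are homotopy ribbon. A recent preprint~\cite{Wh} proves that ribbon disc exteriors are aspherical. We do not use this, but with it the first item applies to every ribbon disc for a knot whose group is hyperbolic. The second item applies, for instance, to mapping tori of atoroidal automorphisms of free groups~\cite{Br,Lu}. It also applies to torsion-free two-generator one-relator groups without Baumslag--Solitar subgroups~\cite{DL,O2}.

Part of the conclusion holds with no assumption on the disc beyond its group.

\begin{theorem}\label{thm:kernels}
Let $K$ be a knot and let $G$ be a torsion-free hyperbolic group with $b_1^{(2)}(G)=0$. As $D$ ranges over all slice discs for $K$ with $\pi_1(N_D)\cong G$, the kernel of $\pi_1(M_K)\to\pi_1(N_D)$ takes only finitely many values.
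\end{theorem}

\subsection{Aspherical $4$-manifolds with prescribed boundary}
A \emph{filling} of a closed $3$-manifold $M$ is a compact $4$-manifold $W$ together with an identification $\partial W=M$. We write $\rho_W\colon\pi_1(M)\to\pi_1(W)$ for the inclusion induced map. Theorem~\ref{thm:discs} is deduced from the following result.

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, oriented $3$-manifold and let $G$ be a hyperbolic group. Up to $s$-cobordism rel.\ boundary, $M$ has only finitely many aspherical fillings with fundamental group $G$.
\end{theorem}

The map $\rho_W$ is not assumed to be injective or surjective. The theorem therefore covers, for example, convex cocompact hyperbolic $4$-manifolds with connected boundary. For the structure of aspherical fillings with other groups, see Davis--Hillman~\cite{DH}.

Theorem~\ref{thm:main} is not a finiteness statement about all homomorphisms $\pi_1(M)\to G$. There may be infinitely many epimorphisms with distinct kernels, even when $M=M_K$ (Example~\ref{ex:epis}). By the work of Rips and Sela, such families arise from Dehn twists in abelian splittings of quotients of $\pi_1(M)$. The new ingredient is that Poincar\'e duality transfers these splittings to the filling. This holds for arbitrary fundamental groups.

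\begin{theorem}\label{thm:splitting}
Let $W$ be an aspherical filling of $M$, with $G=\pi_1(W)$ and $H=\operatorname{im}\rho_W$.
\begin{enumerate}
\item If $\pi_1(M)$ acts on a tree $T$ and the edge stabilisers have cyclic image in $G$, then $T/\ker\rho_W$ is a tree.
\item If $H$ acts minimally on a tree $T$ with at least one edge and with cyclic edge stabilisers, then $T$ embeds $H$-equivariantly in a $G$-tree $T'$ whose edge set is $G\times_H E(T)$.
\end{enumerate}
\end{theorem}

The first item is in the spirit of the loop theorem for duality spaces~\cite{CG}. The proof of the second adapts the corner arguments of Dunwoody~\cite{Du} and Kropholler--Roller~\cite{KR}. The proof of Theorem~\ref{thm:main} goes as follows.
\begin{enumerate}
\item Proposition~\ref{prop:surgery} uses surgery theory, as in~\cite{CP,Co}, to reduce the problem to counting the maps $\rho_W$ up to $\Aut(G)$.
\item By Theorem~\ref{thm:splitting}(1), modular automorphisms preserve the kernel of $\rho_W$. In Proposition~\ref{prop:tame}, an induction over limit groups then leaves only finitely many kernels.
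\item By Theorem~\ref{thm:splitting}(2), Dehn twists and free splittings of $H$ extend to $G$. In Proposition~\ref{prop:peripheral}, this leaves only finitely many embeddings $H\to G$ up to $\Aut(G)$.
\end{enumerate}

\subsection{Examples and limitations}
Section~\ref{sec:examples} shows that hyperbolicity cannot be dropped. Theorem~\ref{thm:main} fails for $G=\Z^2$. Theorem~\ref{thm:discs} fails for the group of every nontrivial knot, including those that are hyperbolic relative to $\Z^2$.

We do not classify discs up to isotopy. An $s$-cobordism gives an isotopy when $G$ is good~\cite[Theorem 7.1A]{FQ},~\cite{CP}, but by~\cite{O1} no non-elementary hyperbolic group is good. Our bounds are not effective and they depend on $G$. We do not know whether infinitely many hyperbolic groups can occur for the ribbon discs of a single knot.

\subsection*{Organisation}
Section~\ref{sec:surgery} contains the surgery theory, and Theorem~\ref{thm:splitting} is proved in Section~\ref{sec:splitting}. Kernels are counted in Section~\ref{sec:kernels}. The proofs of Theorems~\ref{thm:discs} and~\ref{thm:main} are completed in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains the examples.

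\subsection*{Conventions}
Manifolds are topological, compact, connected and oriented. Hyperbolic means word-hyperbolic, and the trivial group counts as cyclic. Actions on trees are simplicial and without inversions. An element is \emph{elliptic} if it fixes a vertex. Throughout, $M$ is a closed $3$-manifold and $\pi:=\pi_1(M)$. The fundamental group of an aspherical filling is torsion-free, and we use this without comment.

\section{The surgery programme for aspherical fillings}\label{sec:surgery}

\subsection{The homotopy type}
Following~\cite{CP}, two fillings $W_0,W_1$ of $M$ are \emph{compatible} if some isomorphism $f\colon\pi_1(W_0)\to\pi_1(W_1)$ satisfies $f\circ\rho_{W_0}=\rho_{W_1}$. If both are aspherical, then obstruction theory extends the identity of $M$ to a map inducing $f$. Hence compatible aspherical fillings are homotopy equivalent rel.\ boundary.

The property of $\rho_W$ that controls its kernel is the following one. It is closely related to the Ext condition of~\cite{FT}.

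\begin{definition}
A homomorphism $\rho\colon\pi\to G$ is \emph{full} if the induced map
\[\rho^*\colon H^2(G;\Z[G])\to H^2(M;\Z[G])\]
is onto.
\end{definition}

\begin{lemma}\label{lem:full}
Let $W$ be a filling of $M$ and set $G:=\pi_1(W)$.
\begin{enumerate}
\item If $W$ is aspherical, then $\rho_W$ is full.
\item If $W$ is the exterior of a slice disc for a knot and $b_1^{(2)}(G)=0$, then $\rho_W$ is full. If in addition $\rho_W$ is onto, then $W$ is aspherical.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, $H^3(W,M;\Z[G])\cong H_1(W;\Z[G])=0$. Thus $H^2(W;\Z[G])\to H^2(M;\Z[G])$ is onto for every filling, which proves the first item.

For the second item, we first show that $b_2^{(2)}(W)=0$. The image of $\rho_W$ contains a meridian, so it is infinite. Consequently $b_0^{(2)}(W)=b_4^{(2)}(W)=0$, and the zeroth $L^2$-Betti number of the $G$-cover of $M$ vanishes. Duality and the sequence of the pair give
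\[b_3^{(2)}(W)=b_1^{(2)}(W,M)\le b_1^{(2)}(W)=0.\]
Since $\chi(W)=0$, we obtain $b_2^{(2)}(W)=0$.

Replace $W$ by a finite complex. Every $2$-cycle in the universal cover is an $\ell^2$-limit of boundaries, so every finitely supported $2$-cocycle vanishes on it. The second map in the exact sequence
\[H^2(G;\Z[G])\to H^2(W;\Z[G])\to\Hom_{\Z[G]}(\pi_2(W),\Z[G])\]
is therefore zero. It follows that $\rho_W$ is full.

Finally, suppose that $\rho_W$ is onto. Then $H_i(W,M;\Z[G])=0$ for $i\le1$. By duality, $C_*(W;\Z[G])$ is chain equivalent to a complex of finitely generated projective modules in degrees $0,1,2$. Its second homology embeds in its second $\ell^2$-homology, which is zero. The universal cover of $W$ is thus contractible.
\end{proof}

\subsection{From homotopy equivalences to $s$-cobordisms}
The next argument is standard; compare~\cite[Section 11.5]{FQ} and~\cite{CP,Co}.

\begin{proposition}\label{prop:surgery}
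Let $W_0$ be an aspherical filling of $M$ whose group $G$ is hyperbolic. The aspherical fillings compatible with $W_0$ fall into at most $|H_2(G;\Z/2)|$ classes up to $s$-cobordism rel.\ boundary.
\end{proposition}

\begin{proof}
For torsion-free hyperbolic $G$, the Whitehead group and the lower reduced $K$-groups of $\Z[G]$ vanish~\cite{BLR}. Moreover, the assembly map $H_*(BG;\mathbb{L})\to L_*(\Z[G])$ is an isomorphism~\cite{BL}.

For each compatible aspherical filling $W$, choose a homotopy equivalence $W\to W_0$ rel.\ boundary. Its normal invariant lies in
\[[(W_0,M),(G/TOP,*)]\cong H^4(W_0,M;\Z)\oplus H^2(W_0,M;\Z/2).\]
The first component is $\frac18(\sigma(W)-\sigma(W_0))=0$; see~\cite[Section 2.2]{CP}. The second lies in a group isomorphic to $H_2(G;\Z/2)$.

Suppose that $W$ and $W'$ have the same normal invariant. Choose a normal cobordism between them rel.\ $M$, and let $\theta\in L_5(\Z[G])$ be its surgery obstruction. The surgery obstruction map for normal maps to $W'\times[0,1]$ rel.\ boundary is the composite
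\[H_5(W';\mathbb{L}\langle1\rangle)\to H_5(W';\mathbb{L})\to L_5(\Z[G]);\]
see~\cite[Chapter 18]{Ra}. The first arrow is onto because $W'$ has dimension $4$. The second is the assembly isomorphism. We may therefore stack a normal cobordism from $W'$ to itself, with obstruction $-\theta$, onto the given one. Five-dimensional surgery turns the result into an $s$-cobordism.
\end{proof}

For slice disc exteriors $H_2(G;\Z/2)=0$, so compatible aspherical slice discs with hyperbolic group are $s$-cobordant.

\section{The proof of Theorem~\ref{thm:splitting}}\label{sec:splitting}

\subsection{Splittings descend to the image}
By Lemma~\ref{lem:full}, the next proposition contains Theorem~\ref{thm:splitting}(1).

\begin{proposition}\label{prop:descend}
Let $\rho\colon\pi\to G$ be full, with kernel $R$. Suppose that $\pi$ acts on a tree $T$, and that $H_2(\rho(\pi_e);\Q)=0$ for every edge stabiliser $\pi_e$. Then $T/R$ is a tree, and $R$ is generated by its elliptic elements.
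\end{proposition}

\begin{proof}
Consider the $G$-module
\[V:=\Q[G]\otimes_{\Q[\pi]}C_1(T;\Q)\cong\bigoplus_e\Q[G/\rho(\pi_e)],\]
where $e$ runs over representatives of the orbits of edges. Shapiro's lemma gives $H_2(G;V)=0$.

Fix a vertex $v$ and set $d(\gamma):=1\otimes[v,\gamma v]\in V$, where $[v,\gamma v]$ is the $1$-chain of the geodesic. This is a cocycle on $\pi$, so it defines a class $\xi\in H^1(M;V)$.

An element $r\in R$ lifts to a loop in the $G$-cover of $M$, and hence defines $[r]\in H_1(M;\Z[G])$. Under the identification $H_0(G;\Z[G]\otimes V)=V$, we have $\rho_*(\xi\cap[r])=\pm d(r)$. Poincar\'e duality and fullness provide $u\in H^2(G;\Z[G])$ with $[r]=\rho^*u\cap[M]$. Therefore
\[\pm d(r)=\rho_*\big(\rho^*u\cap(\xi\cap[M])\big)=u\cap\rho_*(\xi\cap[M]).\]
The class $\rho_*(\xi\cap[M])$ lies in $H_2(G;V)=0$, so $d(r)=0$.

Now $C_1(T/R;\Q)=\Q[\rho(\pi)]\otimes_{\Q[\pi]}C_1(T;\Q)$ is a subspace of $V$, and $d(r)$ is the cycle traced out in $T/R$ by $[v,rv]$. Every loop in $T/R$ based at the image of $v$ lifts to a path from $v$ to some $rv$. Hence $H_1(T/R;\Q)=0$ and $T/R$ is a tree. The last assertion follows because the quotient of $R$ by the subgroup generated by its elliptic elements is $\pi_1(T/R)$~\cite[I.5.4]{Serre}.
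\end{proof}

\subsection{Splittings extend from the image}
For the rest of this section, $W$ is an aspherical filling, $G=\pi_1(W)$ and $H=\operatorname{im}\rho_W$. For a cyclic subgroup $C\le G$, duality and Shapiro's lemma give
\begin{equation}\label{eq:vanish}
H^i(W,M;\Z[G/C])\cong H_{4-i}(C;\Z)=0\qquad\text{for } i=1,2.
\end{equation}
The case $i=2$ will produce candidates for the half-spaces of $T'$. The case $i=1$ will show that they are nested.

A subset of $G$ is \emph{$C$-finite} if it is contained in $CA$ for some finite set $A$.

\begin{lemma}\label{lem:constant}
Let $C\le G$ be cyclic. Let $\varphi\colon G\to\Z$ satisfy $\varphi(cxh)=\varphi(x)$ for all $c\in C$, $x\in G$ and $h\in H$. Suppose that $\{x\mid\varphi(xs)\ne\varphi(x)\}$ is $C$-finite for every $s\in G$. Then $\varphi$ is constant.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of the augmentation $\Z[G/H]\to\Z$. We have $H_0(W,M;\Z[G])=0$ and $H_1(W,M;\Z[G])=I$. Thus~\eqref{eq:vanish} gives
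\[\Hom_{\Z[G]}(I,\Z[G/C])=H^1(W,M;\Z[G/C])=0.\]
The formula
\[yH-xH\longmapsto\sum_{gC\in G/C}\big(\varphi(g^{-1}y)-\varphi(g^{-1}x)\big)\,gC\]
defines an element of this group: the sum is finite by the hypothesis with $s=x^{-1}y$. The coefficient of the coset $C$ shows that $\varphi(y)=\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}(2)]
The forest $G\times_HT$ has one component $T_b$ for each coset $b\in G/H$, and we identify $T_H$ with $T$. Let $\mathcal{E}$ be its set of oriented edges. For $e\in\mathcal{E}$, we write $\bar e$ for the reversed edge, $b(e)$ for the coset with $e\subset T_{b(e)}$, and $C_e$ for the stabiliser of $e$ in $G$, which is cyclic. The \emph{half-tree} of $e$ is the side of $T_{b(e)}$ towards which $e$ points. Fix a vertex $v\in T$, so that $xv\in T_{xH}$ for $x\in G$.

\smallskip
\noindent\emph{Step 1: extending the half-trees to subsets of $G$.}
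Let $V$ be the module of integral $1$-chains on the forest. It is a direct sum of modules $\Z[G/C_e]$, so $H^2(W,M;V)\cong H_2(W;V)=0$. Hence $H^1(G;V)\to H^1(\pi;V)$ is onto. Since coboundaries extend, the cocycle $h\mapsto[v,hv]$ on $H$ extends to a cocycle $d\colon G\to V$. Note that
\[d(y)-d(x)=x\,d(x^{-1}y),\]
and that this chain is $[xv,yv]$ when $xH=yH$.

Write $\langle c,e\rangle$ for the coefficient of $e$ in a chain $c$. There is a unique function $\chi_e\colon G\to\Z$ with the following two properties. First,
\begin{equation}\label{eq:chi}
\chi_e(y)-\chi_e(x)=\langle d(y)-d(x),e\rangle\qquad\text{for all }x,y\in G.
\end{equation}
Second, for $x\in b(e)$, the value $\chi_e(x)$ is $1$ if $xv$ lies in the half-tree of $e$, and is $0$ otherwise. These functions satisfy:
\begin{itemize}
\item[(a)] $\chi_{ge}(gx)=\chi_e(x)$ and $\chi_{\bar e}=1-\chi_e$.
\item[(b)] $\chi_e$ is constant on every coset other than $b(e)$. On $b(e)$ it takes both values $0$ and $1$, because the action on $T$ is minimal.
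\item[(c)] For each $s\in G$, the set $\{x\mid\chi_e(xs)\ne\chi_e(x)\}$ is $C_e$-finite. Indeed, such an $x$ carries an edge in the support of $d(s)$ to $e$.
\item[(d)] For given $x,y\in G$, only finitely many $e$ have $\chi_e(x)\ne\chi_e(y)$.
\end{itemize}
The functions $\max(\chi_e-1,0)$ and $\min(\chi_e,0)$ vanish on $b(e)$. By (a)--(c), Lemma~\ref{lem:constant} applies to them with $C=C_e$, so they vanish identically. Thus $\chi_e$ is the indicator function of a subset $X_e\subset G$.

\smallskip
\noindent\emph{Step 2: the sets $X_e$ are nested.}
We claim that $X_e\cap X_f=\emptyset$ in each of the following cases:
\begin{itemize}
\item[(i)] $b(e)\ne b(f)$, the set $X_e$ misses $b(f)$, and the set $X_f$ misses $b(e)$;
\item[(ii)] $b(e)=b(f)$, and the half-trees of $e$ and $f$ are disjoint.
\end{itemize}
In both cases $\varphi:=\chi_e\chi_f$ vanishes on $b(e)\cup b(f)$. It is therefore constant on every coset of $H$. It is also left invariant under the cyclic group $C:=C_e\cap C_f$.

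Choose $p\in X_e\cap b(e)$. Then $C_ep\subset X_e\cap b(e)$, so $\chi_f$ vanishes on $C_ep$. In the same way, $\chi_e$ vanishes on a coset $C_fq$.

Fix $s\in G$ and suppose that $\varphi(xs)\ne\varphi(x)$. Both $\chi_e$ and $\chi_f$ equal $1$ at one of the points $x,xs$, and at least one of them changes between these points. By symmetry, assume that $\chi_e$ does. By (c), we have $x=ca$ with $c\in C_e$ and $a$ in a finite set $A$ that depends only on $s$. The function $\chi_f$ vanishes at $cp=xa^{-1}p$, so it is not constant on $\{x,\,xs,\,xa^{-1}p\}$. Applying (c) to $f$, we find that $x\in C_fA'$ for a finite set $A'$ independent of $x$.

Each intersection $C_ea\cap C_fa'$ is either empty or a single coset of $C$. Hence the set of such $x$ is $C$-finite. Lemma~\ref{lem:constant} shows that $\varphi=0$, which proves the claim.

\smallskip
\noindent\emph{Step 3: constructing the tree.}
If $b(e)=b(f)$, write $e\le f$ when the half-tree of $e$ is contained in that of $f$. If $b(e)\ne b(f)$, write $e\le f$ when $X_e\subset X_f$. By case (ii), the relation $e\le f$ always implies $X_e\subset X_f$. Moreover,
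\begin{equation}\label{eq:convex}
e\le f\le k\ \text{ and }\ b(e)=b(k)\quad\Longrightarrow\quad b(f)=b(e).
\end{equation}
Indeed, $X_f$ then meets $b(e)$ in a nonempty proper subset, and (b) applies. It follows that $\le$ is a $G$-invariant partial order, and that $e\mapsto\bar e$ reverses it.

For any $e$ and $f$, one of $e\le f$, $e\le\bar f$, $\bar e\le f$, $\bar e\le\bar f$ holds. This is clear when $b(e)=b(f)$. Otherwise it follows from case (i), since by (b) the edges can be oriented to satisfy its hypothesis. We never have both $e\le f$ and $e\le\bar f$, because $X_e\ne\emptyset$. Finally, intervals are finite: if $e\le f\le k$, then $\chi_f$ distinguishes a fixed point of $X_e$ from a fixed point outside $X_k$, and (d) applies.

By Dunwoody's theorem~\cite[Theorem 2.1]{Du}, an ordered set with these properties is the set of oriented edges of a tree $T'$, ordered by inclusion of half-trees. The group $G$ acts on $T'$. By~\eqref{eq:convex}, the edges of $T$ span a subtree of $T'$. This subtree is $H$-equivariantly isomorphic to $T$, since a tree is determined by its ordered set of oriented edges.
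\end{proof}

\section{Finiteness of kernels}\label{sec:kernels}

\subsection{Homomorphisms to hyperbolic groups}
Let $G$ be a torsion-free hyperbolic group. A \emph{$G$-limit group} is a finitely generated group $L$ such that every finite subset of $L$ is mapped injectively by some homomorphism $L\to G$.

Suppose that $L=A*_CB$ or $L=A*_C$ with $C$ abelian, and that $z$ centralises $C$. The associated \emph{Dehn twist} is the identity on $A$. In the first case it conjugates $B$ by $z$, and in the second it multiplies the stable letter by $z$.

Suppose instead that $A$ is an abelian vertex group in a splitting of $L$ over abelian subgroups. An automorphism of $A$ that fixes the incident edge groups pointwise extends by the identity to $L$. This extension is a \emph{generalised Dehn twist}. The group $\Mod(L)$ is generated by inner automorphisms, Dehn twists and generalised Dehn twists.

We use the following results of Sela~\cite[Section 1]{Se}, which rest on the shortening argument of Rips--Sela~\cite{RS}. Other accounts are given in~\cite{Gr,RW}.

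\begin{theorem}\label{thm:sela}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item In every sequence $L_1\to L_2\to\cdots$ of epimorphisms of $G$-limit groups, all but finitely many maps are isomorphisms. In particular, $G$ is Hopfian.
\item Every finitely generated group $P$ has finitely many quotients, each a $G$-limit group, such that every homomorphism $P\to G$ factors through one of them.
\item Every nontrivial freely indecomposable $G$-limit group $L$ has finitely many proper quotients, each a $G$-limit group, with the following property. For every non-injective $h\colon L\to G$, there is an $\alpha\in\Mod(L)$ such that $h\circ\alpha$ factors through one of them.
\item If $L$ is finitely generated, non-cyclic and freely indecomposable, then there are only finitely many injections $L\to G$, up to conjugation in $G$ and precomposition with $\Mod(L)$.
\end{enumerate}
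\end{theorem}

\subsection{Tame normal subgroups}

\begin{definition}
A normal subgroup $R$ of a group $L$ is \emph{tame} if the following holds. Whenever $L$ acts on a tree and the edge stabilisers have cyclic image in $L/R$, the group $R$ is generated by its elliptic elements.
\end{definition}

By Proposition~\ref{prop:descend}, the kernel of a full homomorphism is tame.

\begin{lemma}\label{lem:tame}
Let $R$ be a tame normal subgroup of $L$.
\begin{enumerate}
\item If $N\le R$ is normal in $L$, then $R/N$ is tame in $L/N$.
\item If $L=L_1*L_2$, then $R_i:=R\cap L_i$ is tame in $L_i$, and $R$ is the normal closure of $R_1\cup R_2$.
\item If $L$ is a $G$-limit group and $L/R$ embeds in the torsion-free hyperbolic group $G$, then $\alpha(R)=R$ for all $\alpha\in\Mod(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, regard an action of $L/N$ as an action of $L$.

For the second item, tameness applied to the free splitting shows that $R$ is the normal closure of $R_1\cup R_2$. The retraction $p\colon L\to L_1$ therefore maps $R$ onto $R_1$. Consider a splitting of $L_1$ whose edge groups have cyclic image in $L_1/R_1$. Extend it to $L$ by attaching the vertex group $L_2$ along a trivial edge group. Then $R$ is generated by elliptic elements, and $p$ sends these to elliptic elements of $R_1$. Hence $R_1$ is tame, and so is $R_2$.

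For the third item, suppose first that $\alpha$ restricts to a conjugation on each vertex group of some splitting of $L$ over abelian subgroups. The same is then true of $\alpha^{-1}$. Abelian subgroups of $G$ are cyclic, so $R$ is generated by elements that are elliptic in this splitting. Both $\alpha$ and $\alpha^{-1}$ send each of these to a conjugate of itself. Thus $\alpha(R)=R$. This covers Dehn twists.

It remains to consider generalised Dehn twists at an abelian vertex group $A$. Let $P\le A$ consist of the elements having a nontrivial power in the subgroup generated by the incident edge groups. Since $A$ is torsion-free, a generalised Dehn twist fixes $P$ pointwise. The group $A/P$ is torsion-free and is a quotient of $L$, so $A=P\oplus\Z^k$.

The automorphisms of $A$ fixing $P$ pointwise form the group $\Hom(\Z^k,P)\rtimes GL_k(\Z)$. It is generated by elements that change only one basis vector of $\Z^k$. Each such element fixes pointwise a subgroup $A_1\supset P$ with $A=A_1\oplus\Z$. Let $L'$ be obtained from the splitting by replacing $A$ with $A_1$. Then $L$ is an HNN extension of $L'$ over $A_1$, and the twist is the identity on $L'$. The previous case now applies.
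\end{proof}

\begin{proposition}\label{prop:tame}
Let $G$ be a torsion-free hyperbolic group and let $P$ be finitely generated. Then $P$ has only finitely many tame normal subgroups $R$ such that $P/R$ embeds in $G$.
\end{proposition}

\begin{proof}
Write $\mathcal{T}(P)$ for the set in question, and suppose that it is infinite. By Theorem~\ref{thm:sela}(2) and Lemma~\ref{lem:tame}(1), there is a $G$-limit group $L$ with $\mathcal{T}(L)$ infinite. We show that any such $L$ has a proper quotient which is again a $G$-limit group with infinite $\mathcal{T}$. Iterating this contradicts Theorem~\ref{thm:sela}(1).

Suppose that $L=L_1*L_2$ nontrivially. By Lemma~\ref{lem:tame}(2), the set $\mathcal{T}(L)$ injects into $\mathcal{T}(L_1)\times\mathcal{T}(L_2)$. Thus some $\mathcal{T}(L_i)$ is infinite. The factor $L_i$ is a $G$-limit group and a proper quotient of $L$.

Suppose that $L$ is freely indecomposable. Let $L/N_1,\dots,L/N_m$ be the quotients from Theorem~\ref{thm:sela}(3). A nontrivial $R\in\mathcal{T}(L)$ is the kernel of some $h\colon L\to G$. Hence $\alpha^{-1}(R)\supset N_i$ for some $i$ and some $\alpha\in\Mod(L)$. By Lemma~\ref{lem:tame}(3), this says that $R\supset N_i$. Some $N_i$ is therefore contained in infinitely many members of $\mathcal{T}(L)$, and $\mathcal{T}(L/N_i)$ is infinite by Lemma~\ref{lem:tame}(1).
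\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
The maps $\pi_1(M_K)\to\pi_1(N_D)$ are full by Lemma~\ref{lem:full}(2). Their kernels are tame by Proposition~\ref{prop:descend}, and Proposition~\ref{prop:tame} applies.
\end{proof}

\section{The proofs of Theorems~\ref{thm:discs} and~\ref{thm:main}}\label{sec:proof}

Fix $M$ and a torsion-free hyperbolic group $G$. Call a homomorphism $\pi\to G$ \emph{peripheral} if it is the composite of $\rho_W$ with an isomorphism $\pi_1(W)\cong G$, for some aspherical filling $W$. The $\Aut(G)$-orbits of peripheral homomorphisms correspond to the compatibility classes of aspherical fillings with group $G$.

By Lemma~\ref{lem:full} and Propositions~\ref{prop:descend} and~\ref{prop:tame}, peripheral homomorphisms have only finitely many kernels. Fix one such kernel $R$ and set $H:=\pi/R$. An injection $\iota\colon H\to G$ is \emph{peripheral} if the composite $\pi\to H\to G$ is.

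\begin{lemma}\label{lem:twist}
Let $\iota\colon H\to G$ be peripheral, and let $\tau$ be a Dehn twist of $H$ in a splitting over a cyclic subgroup. Then $\iota\circ\tau=\beta\circ\iota$ for some $\beta\in\Aut(G)$.
\end{lemma}

\begin{proof}
Identify $H$ with $\iota(H)$. If the splitting is trivial, then $\tau$ is inner. Otherwise its Bass--Serre tree $T$ is minimal, and Theorem~\ref{thm:splitting}(2) provides a $G$-tree $T'\supset T$.

Let $e$ be the base edge of $T$, running from $v_0$ to $v_1$, and let $z\in H$ be the twisting element. The stabiliser of $e$ in $G$ equals its stabiliser in $H$, so it commutes with $z$. We can therefore label the oriented edges of $T'$ by
\[z_{ge}:=gzg^{-1},\qquad z_{g\bar e}:=gz^{-1}g^{-1}.\]
For $g\in G$, choose an edge path $e_1,\dots,e_n$ from $v_0$ to $gv_0$ and set
\[\beta(g):=z_{e_1}\cdots z_{e_n}\,g.\]
Backtracks cancel, so this does not depend on the path. Concatenating paths shows that $\beta$ is a homomorphism.

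The map $\beta$ is the identity on the stabiliser of $v_0$. It is conjugation by $z$ on the stabiliser of $v_1$ when $v_1\notin Gv_0$, and it sends any $t$ with $tv_0=v_1$ to $zt$. The same formula, read in $T$, describes $\tau$. Hence $\beta|_H=\tau$, and the image of $\beta$ contains $\tau(H)=H$, and in particular $z$.

Since $T'/G$ has a single edge, $G$ is generated either by the stabilisers of $v_0$ and $v_1$, or by the stabiliser of $v_0$ and one element $t$ as above. Thus $\beta$ is onto. It is an automorphism because $G$ is Hopfian.
\end{proof}

\begin{proposition}\label{prop:peripheral}
The peripheral injections $H\to G$ form finitely many $\Aut(G)$-orbits.
\end{proposition}

\begin{proof}
Fix a Grushko decomposition
\[H=H_1*\cdots*H_r*F(s_1,\dots,s_k),\]
where each $H_i$ is non-cyclic and freely indecomposable. Abelian subgroups of $H_i$ are cyclic, so $\Mod(H_i)$ is generated by inner automorphisms and Dehn twists over cyclic subgroups. Each of these twists extends by the identity on the other factors to a Dehn twist of $H$.

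There is nothing to prove if $H$ is trivial. If $H=H_1$, the proposition follows from Theorem~\ref{thm:sela}(4) and Lemma~\ref{lem:twist}.

In the remaining cases, consider the graph of groups with a trivial central vertex, $k$ loops at that vertex, and $r$ further edges leading to the groups $H_i$. Its Bass--Serre tree $T$ is minimal. It has a vertex $v_0$ with trivial stabiliser and adjacent vertices $v_i$ with stabiliser $H_i$. The orbits of edges are represented by the edges $[v_0,v_i]$ and $[v_0,s_jv_0]$.

Let $\iota$ be peripheral, and let $T'\supset T$ be the $G$-tree from Theorem~\ref{thm:splitting}(2). The same edges represent the $G$-orbits of edges of $T'$, each exactly once, and their stabilisers are trivial. Let $m(i)$ be the least index with $v_i\in Gv_{m(i)}$, and set $J:=\{i\mid m(i)=i\}$. Choose $g_i\in G$ with $v_i=g_iv_{m(i)}$, taking $g_i=1$ for $i\in J$.

The vertices $v_j$ with $j\in J$ span a lift of a maximal tree in $T'/G$. Writing $G_j$ for their stabilisers, Bass--Serre theory gives
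\begin{equation}\label{eq:free}
G=\Big(\mathop{\ast}_{j\in J}G_j\Big)*F\big(\{g_i\}_{i\notin J},\ \iota(s_1),\dots,\iota(s_k)\big).
\end{equation}
On $H_i$ we have $\iota(h)=g_i\,\iota_i(h)\,g_i^{-1}$, for an injection $\iota_i\colon H_i\to G_{m(i)}$. The $\Aut(G)$-orbit of $\iota$ is therefore determined by the function $m$ and the isomorphism class of the collection of groups $G_j$ and maps $\iota_i$.

This orbit does not change when one $\iota_i$ is conjugated by an element $a\in G_{m(i)}$. For $i\notin J$, use the automorphism of~\eqref{eq:free} given by $g_i\mapsto g_ia$. For $i\in J$, conjugate the factor $G_i$ by $a$, and send $g_l\mapsto g_la^{-1}$ for every $l\notin J$ with $m(l)=i$. By Lemma~\ref{lem:twist}, the orbit also does not change when $\iota_i$ is precomposed with a product of Dehn twists of $H_i$ and their inverses.

There are finitely many functions $m$. Each $G_j$ is a free factor of $G$, so it is torsion-free hyperbolic, and by Grushko's theorem it has one of finitely many isomorphism types. Once these are fixed, Theorem~\ref{thm:sela}(4) leaves finitely many choices for each $\iota_i$, up to conjugation and Dehn twists. This proves the proposition.
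\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has torsion, then there are no aspherical fillings. Otherwise, there are finitely many kernels, and Proposition~\ref{prop:peripheral} gives finitely many compatibility classes for each kernel. By Proposition~\ref{prop:surgery}, each compatibility class contains finitely many $s$-cobordism classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
The first item is Theorem~\ref{thm:main} applied to the zero-framed surgery on the knot or link. The second item follows from the first and Lemma~\ref{lem:full}(2).
\end{proof}

\section{Examples}\label{sec:examples}

We begin with a disc to which both items of Theorem~\ref{thm:discs} apply.

\begin{example}
The group $G=\langle t,a\mid t^3at^{-3}=a\cdot tat^{-1}\rangle$ is the mapping torus of the automorphism $x_0\mapsto x_1\mapsto x_2\mapsto x_0x_1$ of a free group of rank three. This is a standard example of an atoroidal automorphism (see~\cite{GS}), so $G$ is hyperbolic~\cite{Br} and $b_1^{(2)}(G)=0$~\cite{Lu}.

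Deleting $t$ from the relator leaves a word that reduces to $a^{-1}$. Draw dotted circles $t$ and $a$, together with a $2$-handle that cancels $a$. Band the attaching circle to meridians of $t$ until it reads the relator. The diagram becomes a cancelling pair when $t$ is erased, so the disc spanned by $t$ lies in $D^4$. Its exterior has no $3$-handles, and so the disc is $G$-homotopy ribbon.
\end{example}

The next example shows that Theorem~\ref{thm:discs} cannot be proved by counting all epimorphisms.

\begin{example}\label{ex:epis}
Let $D$ be a $G$-homotopy ribbon disc for a knot $J$, where $G$ is non-cyclic, torsion-free and hyperbolic. Let $\mu\in G$ be a meridian. The disc $D\natural D$ gives an epimorphism $\pi_1(M_{J\#J})\to G*_{\langle\mu\rangle}G$. Compose it with the map to $G$ that is the identity on the first factor and conjugation by $\mu^n$ on the second. Since $G$ has trivial centre, the resulting epimorphisms $\rho_n$ have pairwise distinct kernels.

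None of the $\rho_n$ is induced by an aspherical disc. The quotient of the Bass--Serre tree by $\ker\rho_n$ has two vertices and infinitely many edges, which Theorem~\ref{thm:splitting}(1) forbids.
\end{example}

Finally, we show that hyperbolicity is needed.

\begin{example}
Every primitive class in $\pi_1(T^3)=\Z^3$ generates the kernel of $\rho_W$ for a filling $W\cong T^2\times D^2$. Thus $T^3$ has infinitely many pairwise incompatible aspherical fillings with group $\Z^2$.
\end{example}

\begin{example}
The following discs are the twist-spun discs; compare~\cite{JZ}. Let $J$ be a nontrivial knot with exterior $X_J$, group $G$ and meridian $\mu$. The knot $K=J\#-J$ has $\pi_1(M_K)=G*_{\Z^2}G$. It bounds a ribbon disc with the aspherical exterior $X_J\times[0,1]$, and this disc induces the identity on both factors.

Twisting $n$ times in the meridional direction along a swallow-follow torus gives a homeomorphism of $(S^3,K)$. Extend it over $D^4$ and apply it to the disc. After a choice of sign, the new disc $D_n$ induces the identity on the first factor and conjugation by $\mu^n$ on the second. No nontrivial power of $\mu$ is central in $G$. The kernels are therefore pairwise distinct, and the discs $D_n$ are pairwise not $s$-cobordant.

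Here the twisting torus has image $\Z^2$. This is where Proposition~\ref{prop:descend} fails to apply, since $H_2(\Z^2;\Q)\ne0$.
\end{example}

\end{document}
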